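\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption $\mathfrak{A}$}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}^{+}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Ergodicity of affine processes on Hilbert--Schmidt operators]{A short proof of exponential ergodicity for affine processes on positive Hilbert--Schmidt operators}
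\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friesen and Karbach proved that a subcritical affine pure-jump process on the positive self-adjoint Hilbert--Schmidt operators has a unique invariant measure, to which it converges exponentially fast in the Wasserstein distance of order $p\in[1,2]$. We give a short and elementary proof of their theorem, with smaller constants. The invariant measure is the law of an absolutely convergent series of independent random operators, and one moment estimate yields both the convergence of this series and the rate. The argument uses neither generalized Feller semigroups nor a Riesz representation theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real separable Hilbert space $H$. The self-adjoint Hilbert--Schmidt operators on $H$ form a Hilbert space $\cH$ with inner product $\ip{x}{y}=\Tr(xy)$, and the positive ones form a cone $\Hp$. A Markov process on $\Hp$ with transition kernels $p_t(x,\cdot)$ is \emph{affine} if
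\begin{equation}\label{eq:affine}
\int_{\Hp}\e^{-\ip{z}{u}}\,p_t(x,\D z)=\e^{-\phi(t,u)-\ip{x}{\psi(t,u)}},\qquad t\ge0,\quad x,u\in\Hp,
\end{equation}
for suitable functions $\phi$ and $\psi$. Such processes serve as models for stochastic covariance. The matrix-valued theory is developed in \cite{CFMT11}, and a class of pure-jump processes in infinite dimensions was constructed by Cox, Karbach and Khedher \cite{CKK22}.

\subsection{Contribution and related literature}

This article gives a simpler proof of the main result of Friesen and Karbach \cite{FK24} on the long-time behavior of that class. Here is an abridged statement. The full one consists of Theorem~\ref{thm:main} and Corollary~\ref{cor:stationary}.

\begin{theorem*}
Consider an affine process from \cite{CKK22} that is subcritical, meaning that its effective linear drift has negative spectral bound.
\begin{enumerate}
\item[i)] It has exactly one invariant probability measure $\pi$.
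\item[ii)] For each $x\in\Hp$ and $p\in[1,2]$, the Wasserstein distance of order $p$ from $p_t(x,\cdot)$ to $\pi$ decays exponentially in $t$.
\item[iii)] Some Markov process with these kernels has law $\pi$ at all times.
\end{enumerate}
\end{theorem*}

For matrices, the limit distribution can be obtained from the limit of the Laplace transforms \cite{FJKR20}. In infinite dimensions, it is not automatic that this limit is the transform of a measure. The proof in \cite{FK24} resolves this in a weighted space of functions on $\Hp$ with the weak topology. It combines the generalized Feller property, decay estimates for the Riccati equations, a bound on the transition semigroup that is uniform in time, and the density of the exponential functions. The outcome is a limiting linear functional, which a Riesz representation theorem for weighted spaces turns into a measure. The rate is then derived in a second step, from convexity and convolution inequalities for Wasserstein distances.

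Our observation is that the moment estimate behind the second step makes the entire first step unnecessary. Let $q_t(x,\cdot)$ be the kernels of the \emph{homogeneous} process, for which the constant drift and the constant jump measure are zero. Viewing these two terms as immigration, we write down the invariant measure directly:
\[
\pi=\text{law of }\sum_{n=0}^\infty Z_n,\qquad Z_n\text{ independent},\quad Z_n\sim\int_{\Hp}q_n(y,\cdot)\,p_1(0,\D y).
\]
Thus $Z_n$ is what remains, $n$ time units later, of the mass accumulated during one time unit. The homogeneous process decays exponentially in $L^2$, so the series converges absolutely in the norm of $\cH$. The same decay bounds the cost of one explicit coupling of $p_t(x,\cdot)$ and $\pi$. This is the whole proof.

The ingredients have the following origins. Series of this form are classical for Galton--Watson processes with immigration, see Quine \cite{Qui70} and Barczy, Ned\'enyi and Pap \cite{BNP18}. Kevei and Wiandt \cite{KW20} control them, as we do, by exponential decay of moments and Minkowski's inequality. The splitting $p_t(x,\cdot)=p_t(0,\cdot)*q_t(x,\cdot)$ is the skew convolution structure of Dawson and Li \cite{DL06}. Coupling two laws through their common factor $p_t(0,\cdot)$ is the idea behind the Wasserstein bounds in \cite{FJR20,FJKR20,Fri19,Li21,FK24}. Inequality \eqref{eq:second} below appears, up to a factor $2$ in its first term, in \cite[Section~5.3]{FK24}, where it is applied once $\pi$ has been constructed. Our contribution is to construct $\pi$ from it.

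Apart from textbook facts, we rely only on the theorem of \cite{CKK22} that provides the process. In particular, we include a proof of the one moment formula we need. The formulas for the moments of $\pi$ and the financial applications in \cite{FK24} are separate results and are not revisited. Our description of \cite{FK24}, and all statement numbers from \cite{CKK22,FK24}, refer to the arXiv versions.

\subsection{Layout of the article}

Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:main} states the results, and Section~\ref{sec:proof} proves them. Appendix~\ref{app:moments} derives the mean and variance of the homogeneous process.

\section{Preliminaries: Affine processes on \texorpdfstring{$\Hp$}{the positive cone}}\label{sec:prelim}

The cone $\Hp$ is closed, convex and self-dual. By the spectral theorem, each $x\in\cH$ equals $x^+-x^-$ with $x^\pm\in\Hp$ and $\ip{x^+}{x^-}=0$. Since $\cH$ is separable, its norm and weak topologies have the same Borel sets.

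Let $\cM$ be the set of Borel probability measures on $\Hp$. The Laplace transform of $\nu\in\cM$ is
\[
L_\nu(u)=\int_{\Hp}\e^{-\ip{z}{u}}\,\nu(\D z),\qquad u\in\Hp.
\]
It determines $\nu$ by the monotone class theorem, because the functions $\e^{-\ip{\cdot}{u}}$ are bounded, closed under products, and generate the Borel $\sigma$-algebra.

\subsection{Admissible parameters and moments}

Put $S=\Hp\setminus\{0\}$ and $\chi(\xi)=\xi\mathbf{1}_{\{\norm{\xi}\le1\}}$. The following conditions are those of \cite[Definition~2.3]{CKK22}.

\begin{definition}
A tuple $(b,B,m,\mu)$ is \emph{admissible} if:
\begin{enumerate}
\item[i)] $m$ is a Borel measure on $S$ with $\int_S\norm{\xi}^2\,m(\D\xi)<\infty$, and there is $I_m\in\cH$ such that, for all $h\in\cH$, the function $\ip{\chi(\cdot)}{h}$ is $m$-integrable with integral $\ip{I_m}{h}$;
\item[ii)] $b\in\cH$ and $b-I_m\in\Hp$;
\item[iii)] $\mu$ is an $\Hp$-valued Borel measure on $S$, $B$ is a bounded linear operator on $\cH$, and
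\[
\int_S\ip{\chi(\xi)}{u}\,\frac{\ip{x}{\mu(\D\xi)}}{\norm{\xi}^2}\le\ip{B^*u}{x}\qquad\text{whenever }x,u\in\Hp,\ \ip{x}{u}=0.
\]
\end{enumerate}
\end{definition}

Set $\kappa=\norm{\mu(S)}$. For $x\in\cH$, the signed measure $\ip{x}{\mu(\cdot)}$ has total variation at most $\ip{x^++x^-}{\mu(S)}\le\kappa\norm{x}$. Hence, for bounded measurable $f$,
\begin{equation}\label{eq:mu}
\Big|\int_S f(\xi)\,\ip{x}{\mu(\D\xi)}\Big|\le\kappa\norm{x}\sup_S|f|.
\end{equation}
In particular the \emph{effective linear drift}
\[
\hat Bu=B^*u+\int_{S\cap\{\norm{\xi}>1\}}\ip{\xi}{u}\,\frac{\mu(\D\xi)}{\norm{\xi}^2},\qquad u\in\cH,
\]
is a bounded operator. We write $T_t=\e^{t\hat B}$. For $u\in\Hp$ define
\begin{align*}
F(u)&=\ip{b}{u}-\int_S\big(\e^{-\ip{\xi}{u}}-1+\ip{\chi(\xi)}{u}\big)\,m(\D\xi),\\
R(u)&=B^*u-\int_S\big(\e^{-\ip{\xi}{u}}-1+\ip{\chi(\xi)}{u}\big)\,\frac{\mu(\D\xi)}{\norm{\xi}^2}.
\end{align*}
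Note that $F(u)=\ip{b-I_m}{u}+\int_S(1-\e^{-\ip{\xi}{u}})\,m(\D\xi)\ge0$.

The processes under study are those given by the next theorem. It is \cite[Theorem~2.8]{CKK22}, and is also the starting point of \cite{FK24} (Theorem~2.3 there).

\begin{theorem}\label{thm:existence}
Let $(b,B,m,\mu)$ be admissible. For each $u\in\Hp$, the generalized Riccati equation
\[
\partial_t\psi(t,u)=R(\psi(t,u)),\qquad\psi(0,u)=u,
\]
has a unique solution in $C^1([0,\infty),\Hp)$. With $\phi(t,u)=\int_0^tF(\psi(s,u))\D s$, there is a conservative time-homogeneous Markov process on $\Hp$ whose transition kernels $p_t(x,\cdot)$ satisfy \eqref{eq:affine} and have finite second moments.
\end{theorem}

Uniqueness of the solution gives the flow property
\begin{equation}\label{eq:flow}
\psi(s,\psi(t,u))=\psi(s+t,u).
\end{equation}
The tuple $(0,B,0,\mu)$ is also admissible, with the same $\psi$ and with $\phi=0$. We denote its kernels by $q_t(x,\cdot)$. For $\nu\in\cM$ let $\nu P_t=\int p_t(x,\cdot)\,\nu(\D x)$ and $\nu Q_t=\int q_t(x,\cdot)\,\nu(\D x)$. Integrating \eqref{eq:affine} against $\nu$ gives
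\begin{equation}\label{eq:transforms}
L_{\nu Q_t}(u)=L_\nu(\psi(t,u)),\qquad L_{\nu P_t}(u)=\e^{-\phi(t,u)}L_\nu(\psi(t,u)).
\end{equation}
Since $\e^{-\phi(t,\cdot)}$ is the Laplace transform of $p_t(0,\cdot)$, it follows that
\begin{equation}\label{eq:split}
\nu P_t=p_t(0,\cdot)*(\nu Q_t).
\end{equation}

The next statement is the case $b=0$, $m=0$ of the moment formulas of \cite{CKK22}, which are also used in \cite[Proposition~2.5]{FK24}. It does not involve subcriticality. A direct proof is in Appendix~\ref{app:moments}.

\begin{proposition}\label{prop:moments}
Let $t\ge0$, $y\in\Hp$, and let $Y$ have law $q_t(y,\cdot)$. For all $u\in\cH$ we have $\EE\ip{Y}{u}=\ip{y}{T_tu}$ and
\begin{equation}\label{eq:variance}
\Var\ip{Y}{u}=\int_0^t\int_S\frac{\ip{\xi}{T_su}^2}{\norm{\xi}^2}\,\ip{T_{t-s}^*y}{\mu(\D\xi)}\D s.
\end{equation}
\end{proposition}

\section{Main results}\label{sec:main}

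A measure $\pi\in\cM$ is \emph{invariant} if $\pi P_t=\pi$ for all $t\ge0$. It is \emph{inner regular} for a topology if the measure of each Borel set is the supremum of the measures of its compact subsets. The Wasserstein distance $W_p(\nu,\nu')$ is the infimum of $(\EE\norm{U-U'}^p)^{1/p}$ over all pairs $(U,U')$ with marginal laws $\nu$ and $\nu'$. Subcriticality is the following condition.

\begin{assumptionA}
The spectrum of $\hat B$ satisfies $\sup\{\Re\lambda\colon\lambda\in\sigma(\hat B)\}<0$.
\end{assumptionA}

Under this assumption $\e^{\hat B}$ has spectral radius less than one, so there are $M\ge1$ and $\delta>0$ with
\begin{equation}\label{eq:stable}
\norm{T_t}=\norm{T_t^*}\le M\e^{-\delta t},\qquad t\ge0.
\end{equation}
Fix any such pair, and put
\[
C_1=M,\qquad C_2=M^{3/2}\delta^{-1/2}\kappa^{1/2}.
\]

\begin{theorem}\label{thm:main}
Let $(b,B,m,\mu)$ be admissible and satisfy Assumption~$\mathfrak A$.
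\begin{enumerate}
\item[i)] There is exactly one invariant measure $\pi\in\cM$. It has a finite second moment, it is inner regular for both the norm and the weak topology, and
\begin{equation}\label{eq:laplace}
L_\pi(u)=\exp\Big(-\int_0^\infty F(\psi(s,u))\D s\Big),\qquad u\in\Hp.
\end{equation}
\item[ii)] For all $p\in[1,2]$, $t\ge0$ and $x\in\Hp$,
\begin{equation}\label{eq:rate}
\begin{split}
W_p(p_t(x,\cdot),\pi)&\le C_1\e^{-\delta t}\Big(\norm{x}+\Big(\int_{\Hp}\norm{y}^p\,\pi(\D y)\Big)^{1/p}\Big)\\
&\quad+C_2\e^{-\delta t/2}\Big(\norm{x}^{1/2}+\Big(\int_{\Hp}\norm{y}^{p/2}\,\pi(\D y)\Big)^{1/p}\Big).
\end{split}
\end{equation}
In particular, $p_t(x,\cdot)$ converges weakly to $\pi$ in the norm topology as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~3.1]{FK24}, where \eqref{eq:rate} is proved with $2C_1$ and $\sqrt2\,C_2$ in place of $C_1$ and $C_2$. The corollary below is \cite[Corollary~3.3]{FK24}.
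\end{remark}

\begin{corollary}\label{cor:stationary}
There is a Markov process $(X^\pi_t)_{t\ge0}$ on $\Hp$ with transition kernels $p_t(x,\cdot)$ such that every $X_t^\pi$ has law $\pi$.
\end{corollary}

\section{Proof of the main results}\label{sec:proof}

The hypotheses of Theorem~\ref{thm:main} are in force in this section.

\subsection{Decay of the homogeneous process}

\begin{lemma}\label{lem:decay}
For all $\nu\in\cM$, $p\in[1,2]$ and $t\ge0$,
\[
\Big(\int\norm{z}^p\,\nu Q_t(\D z)\Big)^{1/p}\le C_1\e^{-\delta t}\Big(\int\norm{y}^p\,\nu(\D y)\Big)^{1/p}+C_2\e^{-\delta t/2}\Big(\int\norm{y}^{p/2}\,\nu(\D y)\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $Y$ have law $q_t(y,\cdot)$, and let $e_1,\dots,e_n\in\cH$ be orthonormal. Bessel's inequality gives $\sum_i\ip{\xi}{T_se_i}^2\le\norm{T_s^*\xi}^2\le M^2\e^{-2\delta s}\norm{\xi}^2$. So Proposition~\ref{prop:moments} and \eqref{eq:mu} yield
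\[
\sum_{i=1}^n\EE\ip{Y}{e_i}^2\le\norm{T_t^*y}^2+\int_0^tM^2\e^{-2\delta s}\,\kappa\norm{T^*_{t-s}y}\D s.
\]
Insert \eqref{eq:stable} and let the $e_i$ exhaust an orthonormal basis to get
\begin{equation}\label{eq:second}
\EE\norm{Y}^2\le C_1^2\e^{-2\delta t}\norm{y}^2+C_2^2\e^{-\delta t}\norm{y}.
\end{equation}
As $p\le2$, this implies
\[
\Big(\int\norm{z}^p\,q_t(y,\D z)\Big)^{1/p}\le C_1\e^{-\delta t}\norm{y}+C_2\e^{-\delta t/2}\norm{y}^{1/2}.
\]
Take the $L^p(\nu)$-norm in $y$ and apply Minkowski's inequality.
\end{proof}

\subsection{Invariant measure as a random series}

\begin{proposition}\label{prop:series}
Let $\gamma=p_1(0,\cdot)$, and let $Z_0,Z_1,\dots$ be independent, with $Z_n$ of law $\gamma Q_n$. Then $\sum_{n\ge0}Z_n$ converges almost surely in $\Hp$. Its law $\pi$ has a finite second moment, satisfies \eqref{eq:laplace}, and is invariant.
\end{proposition}

\begin{proof}
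Since $\gamma$ has a finite second moment, Lemma~\ref{lem:decay} gives $(\EE\norm{Z_n}^2)^{1/2}=O(\e^{-\delta n/2})$. By Minkowski's inequality, $\sum_n\norm{Z_n}$ is square integrable. Hence the series converges absolutely almost surely, its sum lies in the closed cone $\Hp$, and $\pi$ has a finite second moment.

By \eqref{eq:transforms} and \eqref{eq:flow},
\[
\EE\,\e^{-\ip{Z_n}{u}}=\e^{-\phi(1,\psi(n,u))}=\exp\Big(-\int_n^{n+1}F(\psi(s,u))\D s\Big).
\]
Taking the product over $n$ gives \eqref{eq:laplace}, by independence and bounded convergence. The integral in \eqref{eq:laplace} is finite because $F\ge0$ and $L_\pi(u)>0$. Using \eqref{eq:transforms} and \eqref{eq:flow} once more,
\[
L_{\pi P_t}(u)=\exp\Big(-\int_0^tF(\psi(s,u))\D s-\int_t^\infty F(\psi(s,u))\D s\Big)=L_\pi(u).
\]
Thus $\pi P_t=\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\pi$ from Proposition~\ref{prop:series}. Let $U$, $Y$, $Y'$ be independent with laws $p_t(0,\cdot)$, $q_t(x,\cdot)$, $\pi Q_t$. By \eqref{eq:split}, $U+Y$ has law $p_t(x,\cdot)$ and $U+Y'$ has law $\pi P_t=\pi$. Therefore
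\[
W_p(p_t(x,\cdot),\pi)\le(\EE\norm{Y-Y'}^p)^{1/p}\le(\EE\norm{Y}^p)^{1/p}+(\EE\norm{Y'}^p)^{1/p}.
\]
Lemma~\ref{lem:decay}, applied to the point mass at $x$ and to $\pi$, gives \eqref{eq:rate}. The right-hand side of \eqref{eq:rate} is finite and tends to zero. So $\int f(z)\,p_t(x,\D z)\to\int f\D\pi$ for every $x$ and every bounded Lipschitz function $f$, which is weak convergence.

If $\nu\in\cM$ is invariant, then for the same $f$ bounded convergence gives
\[
\int f\D\nu=\iint f(z)\,p_t(x,\D z)\,\nu(\D x)\longrightarrow\int f\D\pi\qquad(t\to\infty).
\]
Hence $\nu=\pi$. Finally, every Borel probability measure on a Polish space is inner regular \cite[Theorems~1.1 and~1.3]{Bil99}. This applies to $\Hp$ with the norm topology, and norm-compact sets are weakly compact. \qed

\subsection{Proof of Corollary~\ref{cor:stationary}}

On a Polish space, Kolmogorov's existence theorem provides a Markov process for any semigroup of probability kernels and any initial law \cite[Theorem~8.4]{Kal02}. With initial law $\pi$, the law at time $t$ is $\pi P_t=\pi$. \qed

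\appendix

\section{Mean and variance of the homogeneous process}\label{app:moments}

We prove Proposition~\ref{prop:moments} in the standard way, by expanding the Laplace transform at the origin. Let $g(a)=\e^{-a}-1+a$. Then $0\le g(a)\le a^2/2$ for $a\ge0$, and $g(a)/a^2\to1/2$ as $a\downarrow0$. For $v\in\Hp$, the definition of $\hat B$ gives
\[
R(v)=\hat Bv-N(v),\qquad N(v)=\int_S\frac{g(\ip{\xi}{v})}{\norm{\xi}^2}\,\mu(\D\xi).
\]
Here $\ip{N(v)}{v}\ge0$, and $\norm{N(v)}\le\kappa\norm{v}^2/2$ by \eqref{eq:mu}.

Fix $u\in\Hp$ and write $v_\eps(s)=\psi(s,\eps u)$ for $\eps>0$. Since $\partial_s\norm{v_\eps}^2\le2\norm{\hat B}\norm{v_\eps}^2$, we have $\norm{v_\eps}\le c\eps$ on $[0,t]$ with $c=\e^{t\norm{\hat B}}\norm{u}$. Variation of constants gives
\begin{equation}\label{eq:duhamel}
v_\eps(r)=\eps T_ru-\int_0^rT_{r-s}N(v_\eps(s))\D s,\qquad r\in[0,t].
\end{equation}
The integral is $O(\eps^2)$, so $v_\eps(s)/\eps\to T_su$ as $\eps\downarrow0$. Consequently, for $s\in[0,t]$ and $\xi\in S$,
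\[
\frac{g(\ip{\xi}{v_\eps(s)})}{\eps^2\norm{\xi}^2}\longrightarrow\frac{\ip{\xi}{T_su}^2}{2\norm{\xi}^2},
\]
and the left-hand side is bounded by $c^2/2$. Let $V(u)$ be the right-hand side of \eqref{eq:variance}. Pair \eqref{eq:duhamel} at $r=t$ with $y$ and use dominated convergence, first in $\xi$ and then, by \eqref{eq:mu}, in $s$. This yields
\[
-\log\EE\,\e^{-\eps\ip{Y}{u}}=\ip{y}{v_\eps(t)}=\eps\ip{y}{T_tu}-\tfrac12\eps^2V(u)+o(\eps^2).
\]
The variable $\ip{Y}{u}$ is nonnegative and square integrable, so the left-hand side also equals $\eps\,\EE\ip{Y}{u}-\frac12\eps^2\Var\ip{Y}{u}+o(\eps^2)$. Comparing coefficients proves both formulas for $u\in\Hp$.

The formula for the mean extends to all $u=u^+-u^-\in\cH$ by linearity. So does \eqref{eq:variance}, because both of its sides are quadratic forms in $u$, and any quadratic form $G$ satisfies $G(u)=2G(u^+)+2G(u^-)-G(u^++u^-)$. \qed

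\end{document}
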